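\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\tp}{\!-\!}
\newcommand{\sm}{\setminus}
\newcounter{claim}
\newenvironment{proof}{\noindent\setcounter{claim}{0}{\sc proof --- }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{claim}{\par\refstepcounter{claim}\vspace{1ex}\noindent(\arabic{claim})\itshape}{\par\vspace{1ex}}
\newenvironment{proofclaim}{\noindent\ignorespaces}{ This proves~(\arabic{claim}).\par\vspace{1ex}}

\title{Finding skew partitions in cubic time\\ and the complexity of balanced skew partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Trotignon proved that the existence of a balanced skew partition can be decided in time $O(n^9)$ in Berge graphs, and that the problem is NP-hard in general graphs. For Berge graphs, the best bounds obtained since are $O(n^5)$ to decide whether such a partition exists and $O(n^6)$ to find one.

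We give an $O(n^3)$-time algorithm that finds a balanced skew partition of a Berge graph whenever there is one. The same method finds a skew partition of an arbitrary graph in time $O(n^3)$, where the previous bound was $O(n^6)$. We also prove that, for arbitrary graphs, deciding the existence of a balanced skew partition is complete for $\Theta_2^p=\mathrm{P}^{\mathrm{NP}[\log n]}$. So Trotignon's conjecture that this problem is coNP-complete is false, unless $\mathrm{NP}=\mathrm{coNP}$.

\medskip
\noindent AMS Mathematics Subject Classification: 05C17, 05C85, 68Q17

\noindent Key words: Berge graph, skew partition, balanced skew partition, detection, bounded query classes.

\section*{Outline of the article}

Section~\ref{s:survey} recalls the definitions and the earlier work. Section~\ref{s:results} states our results, together with Theorem~\ref{t:list}, on which both algorithms rest. Section~\ref{s:lemmas} deals with the parity conditions in Berge graphs. Theorem~\ref{t:list} is proved in Section~\ref{s:list}, and the algorithms are assembled in Section~\ref{s:algo}. Section~\ref{s:hard} contains the completeness proof, and Section~\ref{s:conclu} says what is left open.

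\section{Detecting skew partitions: a survey}
\label{s:survey}

Graphs are finite and simple, with $n$ vertices and $m$ edges. We identify a set of vertices with the subgraph that it induces. \emph{All paths are induced.} A \emph{hole} is an induced cycle of length at least~4. \emph{Antipaths}, \emph{antiholes}, \emph{anticonnected} sets and \emph{anticomponents} of $G$ are the paths, holes, connected sets and components of the complement $\overline G$. A graph is \emph{Berge} if all its holes and antiholes have even length. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A set $F$ \emph{dominates} a disjoint set $Y$ if every vertex of $Y$ has a neighbor in $F$.

A \emph{split} of $G$ is a partition of $V(G)$ into non-empty sets $(A_1,A_2,B_1,B_2)$ with $A_1$ anticomplete to $A_2$ and $B_1$ complete to $B_2$. We write $A=A_1\cup A_2$ and $B=B_1\cup B_2$. The pair $(A,B)$ is a \emph{skew partition}, a notion due to Chv\'atal~\cite{chvatal}, and $B$ is a \emph{skew cutset}. A skew partition is \emph{loose} if a vertex of $B$ is anticomplete to a component of $A$, or a vertex of $A$ is complete to an anticomponent of $B$. Otherwise it is \emph{tight}.

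Let $A,B$ be any two disjoint sets. An \emph{obstruction} for $(A,B)$ is a path of odd length at least~3 with ends in $B$ and interior in $A$, or an antipath of odd length at least~3 with ends in $A$ and interior in $B$. In length~3 the two kinds coincide. The pair $(A,B)$ is \emph{balanced} if it has no obstruction. Being skew, loose or balanced is preserved when $G$ is replaced by $\overline G$ and $(A,B)$ by $(B,A)$. Following~\cite{trotignon}, BSP denotes the problem of deciding whether a graph has a balanced skew partition.

Balanced skew partitions are one of the outcomes of the decomposition theorem for Berge graphs of Chudnovsky, Robertson, Seymour and Thomas~\cite{crst}. That theorem was refined by Chudnovsky~\cite{trigraphs} and then by Trotignon~\cite{trotignon}, whose refinement was designed to prove the first half of the following.

\begin{theorem}[Trotignon \cite{trotignon}]\label{t:old}
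BSP can be solved in time $O(n^9)$ for Berge graphs. It is NP-hard for general graphs.
\end{theorem}

His algorithm decomposes the graph along 2-joins and does not return a partition. By finding 2-joins faster, Charbit, Habib, Trotignon and Vu\v skovi\'c~\cite{chtv} brought its running time down to $O(n^5)$. This is also the cost of the algorithm of Reed~\cite{reed} that it calls on bipartite graphs.

Two conjectures close~\cite{trotignon}. The first (Conjecture~9.1) is that BSP is coNP-complete. The reduction behind Theorem~\ref{t:old} gives coNP-hardness, so the question is membership in coNP. The second (Conjecture~9.2) is that a balanced skew partition of a Berge graph can be found in polynomial time, and it has been proved.

\begin{theorem}[Chudnovsky, Lagoutte, Seymour and Spirkl \cite{clss}]\label{t:clss}
A balanced skew partition of a Berge graph can be found in time $O(n^6)$, if one exists.
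\end{theorem}

For skew partitions with no parity condition, the first polynomial algorithm is due to de Figueiredo, Klein, Kohayakawa and Reed~\cite{fkkr}. The fastest that we know of is due to Kennedy and Reed~\cite{kr}, and Theorem~\ref{t:clss} relies on it. It runs in time $O(n^6)$; see~\cite{clss} about the bound $O(n^4m)$ originally stated.

\section{The results and a sketch of the method}
\label{s:results}

We improve both halves of Theorem~\ref{t:old}. Our algorithms are deterministic and do not use fast matrix multiplication. We neither use nor modify the decomposition theorems for Berge graphs.

\begin{theorem}\label{t:berge}
There is an $O(n^3)$-time algorithm that, given a Berge graph, outputs a balanced skew partition or correctly reports that there is none.
\end{theorem}

\begin{theorem}\label{t:skew}
There is an $O(n^3)$-time algorithm that, given any graph, outputs a skew partition or correctly reports that there is none.
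\end{theorem}

On dense graphs, this matches the classical $O(nm)$ algorithms for two very special kinds of skew cutsets, namely star cutsets~\cite{chvatal} and clique cutsets~\cite{tarjan}.

The class $\Theta_2^p$ consists of the problems that can be solved in polynomial time with $O(\log n)$ queries to a SAT oracle, see~\cite{wagner}. Completeness is meant for polynomial many-one reductions.

\begin{theorem}\label{t:theta}
BSP is $\Theta_2^p$-complete.
\end{theorem}

Now $\Theta_2^p$ contains NP, and it equals coNP if $\mathrm{NP}=\mathrm{coNP}$. So Conjecture~9.1 of~\cite{trotignon} holds if and only if $\mathrm{NP}=\mathrm{coNP}$.

The idea of the algorithms is to look for only two of the four sets of a split. Let $C,Y$ be disjoint non-empty sets. A vertex outside $C\cup Y$ \emph{breaks} $(C,Y)$ if it has a neighbor in $C$ and a non-neighbor in $Y$. The pair is \emph{closed} if no vertex breaks it. It \emph{contains} $(C',Y')$ if $C'\subseteq C$ and $Y'\subseteq Y$. In a split, each of the four pairs $(A_i,B_j)$ is closed.

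\begin{theorem}\label{t:list}
Let $G$ be connected and anticonnected. In time $O(n^3)$ one can compute either a loose skew partition of $G$, or a list $\mathcal L$ of closed pairs such that:
\begin{itemize}
\item for every split, one of the pairs $(A_i,B_j)$ contains a member of $\mathcal L$;
\item for every $(C,Y)\in\mathcal L$, $C$ is connected and $Y$ is anticonnected;
\item $\sum_{(C,Y)\in \mathcal L}(|C|+|Y|)\le 2n^2$.
\end{itemize}
\end{theorem}

One would like to grow a closed pair from two vertices by forcing rules, as Cornu\'ejols and Cunningham~\cite{cc} do for 2-joins. A vertex that breaks the current pair has to be added, but nothing says to which side. We solve this by computing two linear orders in advance, such that for every split, in one of the orders, some $B_j$ entirely precedes some $A_i$. The construction is in the spirit of lexicographic breadth-first search~\cite{rtl}. Once the last vertex of $B_j$ and the first vertex of $A_i$ are guessed, the order decides the side of every new vertex. This already takes time $O(n^4)$, and we gain a factor $n$ by sharing the work between the guesses.

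\section{Lemmas}
\label{s:lemmas}

The first lemma is immediate from the definitions, and we often use it without reference.

\begin{lemma}\label{l:obs}
Let $O$ be an obstruction for $(A,B)$ in a graph $G$. Then $O\cap A$ is connected, $O\cap B$ is anticonnected, and both have even size at least~2. The set $O\cap A$ dominates $O\cap B$, and at least two vertices of $O\cap B$ are not complete to $O\cap A$. If $G$ is Berge, no vertex outside $O$ is both anticomplete to $O\cap A$ and complete to $O\cap B$.
\end{lemma}

We quote two results on Berge graphs.

\begin{lemma}[Roussel and Rubio \cite{rr}, see {\cite[2.1]{crst}}]\label{l:rr}
In a Berge graph, let $X$ be a non-empty anticonnected set and $P$ a path of odd length at least~5 disjoint from $X$. If the vertices of $P$ complete to $X$ are exactly its two ends, then some path with both ends in $X$ has the same interior as $P$.
\end{lemma}

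\begin{lemma}[{\cite[2.7]{crst}}]\label{l:shift}
In a Berge graph, let $A,B,D$ be disjoint sets with $(A,B)$ balanced.
\begin{enumerate}
\item If $A$ is connected, dominates $B$ and is anticomplete to $D$, then $(D,B)$ is balanced.
\item If $B$ is anticonnected and complete to $D$, and no vertex of $A$ is complete to $B$, then $(A,D)$ is balanced.
\end{enumerate}
\end{lemma}

\subsection{Loose skew partitions}

The next lemma is the algorithmic form of~\cite[4.2]{crst}, and it is implicit in~\cite{clss}. We include a proof because we need the running time.

\begin{lemma}\label{l:loose}
Given a Berge graph and a loose skew partition of it, one can find a balanced skew partition in time $O(n^3)$.
\end{lemma}

\begin{proof}
Up to complementation, we have a split and a vertex $w\in B_1$ anticomplete to $A_1$. While $A_1,A_2,B_2$ all have at least two vertices, apply one of the following moves if possible:
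\begin{itemize}
\item if $A_1$ is not connected, move one of its components to $A_2$;
\item if $B_2$ is not anticonnected, move one of its anticomponents to $B_1$;
\item move to $A_2$ a vertex of $B_2$ that is anticomplete to $A_1$;
\item move to $B_1$ a vertex of $A$ that is complete to $B_2$.
\end{itemize}
Each move yields a split in which $w\in B_1$ is anticomplete to $A_1$. No vertex moves more than twice, so this takes time $O(n^3)$.

Suppose that we stop because no move applies. The pair $(A_1,B_2)$ is balanced because of $w$. By the first part of Lemma~\ref{l:shift} so is $(A_2,B_2)$, and hence so is $(A,B_2)$. By the second part so is $(A,B_1)$, and hence so is $(A,B)$.

Otherwise some set of the split is a singleton. Up to complementation and renaming, $B_2=\{x\}$. For $i=1,2$, as long as $|A_i|\ge2$ and $x$ has a neighbor in $A_i$, move such a neighbor to $B_1$. An obstruction for the resulting skew partition would lie in $A_i\cup B_1$ for some $i$ with $|A_i|\ge2$. But then $x$ is anticomplete to $A_i$ and complete to $B_1$, contrary to Lemma~\ref{l:obs}.
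\end{proof}

\subsection{Tight skew partitions}

We shall have to examine many closed pairs, so we need a test whose cost depends only on the size of the pair.

\begin{lemma}\label{l:test}
There is a procedure that, given a connected set $C$ and a disjoint anticonnected set $Y$ in a Berge graph $G$, runs in time $O((|C|+|Y|)^2)$ and either returns an obstruction for $(C,Y)$ or fails. It does not fail if $G$ has a tight unbalanced skew partition $(A,B)$ such that $C$ is a component of $A$ and $Y$ is an anticomponent of $B$.
\end{lemma}

\begin{proof}
If $C$ dominates $Y$, do the following. Run a breadth-first search of $C$ and stop as soon as the set $F_1$ of visited vertices dominates $Y$. Let $p$ be the last vertex visited. Then run a breadth-first search of $F_1$ from $p$ and stop as soon as the set $F_2$ of visited vertices dominates $Y$. Let $q$ be the last vertex visited, and $P$ a shortest path of $F_2$ from $p$ to $q$. If $P$ has odd length, look for non-adjacent $u,v\in Y$ such that $p$ is the only neighbor of $u$ in $P$ and $q$ is the only neighbor of $v$ in $P$. If they exist, return $u\tp P\tp v$.

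If nothing is returned, do the same in $\overline G$ with $C$ and $Y$ exchanged. If again nothing is returned, fail. The running time is as stated.

Now let $(A,B)$ be as in the lemma. Two vertices of $B$ form an \emph{odd pair} if they are joined by a path of odd length at least~3 with interior in $A$. The first two claims follow the proof of~\cite[3.2]{clss}.

\begin{claim}\label{c:odd}
Up to complementation, every anticomponent of $B$ contains an odd pair.
\end{claim}

\begin{proofclaim}
Take a longest obstruction $O$ for $(A,B)$. Up to complementation it is a path, and its ends form an odd pair in one anticomponent of $B$. Let $X$ be any other anticomponent. By tightness no vertex of $A$ is complete to $X$. If $O$ has length at least~5, Lemma~\ref{l:rr} gives an odd pair in $X$. Otherwise $O=u\tp a\tp a'\tp v$. Both $a$ and $a'$ have non-neighbors in $X$, so they are joined by an antipath $Q$ with interior in $X$. Together with the antipath $a,v,u,a'$ it forms an antihole, so $Q$ is odd. Thus $Q$ is an obstruction and has length~3, and its interior is an odd pair.
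\end{proofclaim}

The procedure treats $G$ and $\overline G$ alike, so we assume that~(\ref{c:odd}) holds in $G$.

\begin{claim}\label{c:dom}
Let $u,v$ be an odd pair in an anticomponent $X$ of $B$. Every path from $u$ to $v$ with interior in $A$ is odd, and its interior dominates $B\sm X$.
\end{claim}

\begin{proofclaim}
By tightness, each component of $A$ contains the interior of a path from $u$ to $v$. Two such paths through different components form a hole, so all of them have the same parity. A vertex of $B\sm X$ with no neighbor in the interior of one of them would complete it to an odd hole.
\end{proofclaim}

Fix an odd pair $u,v$ in $Y$.

\begin{claim}\label{c:iff}
A connected set $F\subseteq C$ that dominates $\{u,v\}$ dominates $Y$.
\end{claim}

\begin{proofclaim}
Let $u',v'$ be an odd pair in another anticomponent. The set $F$ contains the interior of a path from $u$ to $v$, so by~(\ref{c:dom}) it dominates $\{u',v'\}$. Hence it contains the interior of a path from $u'$ to $v'$, and by~(\ref{c:dom}) it dominates $Y$.
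\end{proofclaim}

By tightness $C$ dominates $Y$, and by~(\ref{c:dom}) no vertex of $C$ is adjacent to both $u$ and $v$. The sets $F_1\sm\{p\}$ and $F_2\sm\{q\}$ are connected, so by~(\ref{c:iff}) neither dominates $\{u,v\}$. Hence, up to exchanging $u$ and $v$, $p$ is the only neighbor of $u$ in $F_1$. Then $q\neq p$, and $q$ is the only neighbor of $v$ in $F_2$. So $u\tp P\tp v$ is a path. It is odd by~(\ref{c:dom}), and the procedure does not fail.
\end{proof}

\section{Proof of Theorem~\ref{t:list}}
\label{s:list}

In this section graphs need not be Berge. Given a linear order on the vertices, $Y<C$ means that every vertex of $Y$ precedes every vertex of $C$.

\subsection{Ordering the vertices}

\begin{lemma}\label{l:order}
Let $a$ be a vertex of a connected graph $G$. In time $O(n^3)$ one can compute either a loose skew partition, or a linear order on $V(G)$ such that every split with $a\in A_1$ satisfies $B_1<A_2$ or $B_2<A_2$.
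\end{lemma}

\begin{proof}
Number the vertices arbitrarily, and let $N[a]$ consist of $a$ and its neighbors. For each $z\notin N[a]$ we compute a word $w(z)$ by the following process, the \emph{run of $z$}.

Start with $C=\{a\}$ and $Y=\emptyset$. A \emph{candidate} is a vertex outside $C\cup Y$ that has a neighbor in $C$ and, in case $Y\ne\emptyset$, also a non-neighbor in $Y$. If there is no candidate, stop. Otherwise let the \emph{pivot} $y$ be the candidate with the smallest number, and:
\begin{itemize}
\item if $y$ is adjacent to $z$, write the letter 0, add $y$ to $Y$ and repeat;
\item if $y\neq z$ is not adjacent to $z$, write 1, add $y$ to $C$ and repeat;
\item if $y=z$, write 2 and stop.
\end{itemize}
A run takes time $O(n^2)$. Throughout it, $z$ is outside $C\cup Y$, anticomplete to $C$ and complete to $Y$. The sets $C,Y$ and the next pivot depend only on the letters written so far.

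Suppose that $w(z)=w(z')$ with $z\ne z'$. The two runs have the same pivots, so the word does not end with~2, and the final sets $C,Y$ leave no candidate. Since $G$ is connected, $Y\neq\emptyset$, so $(C,Y)$ is closed. Let $B_2$ be the set of vertices outside $C\cup Y\cup\{z'\}$ that are complete to $Y$, and let $A_1=V(G)\sm(C\cup Y\cup B_2)$. Then $z\in B_2$, $z'\in A_1$, and $(A_1,C,Y,B_2)$ is a split. Its skew partition is loose because $z$ is anticomplete to $C$. We output it.

So we may assume that the words are distinct. We put $N[a]$ first, in any order, and then the other vertices in the lexicographic order of their words.

Consider a split with $a\in A_1$, and let $z$ be the first vertex of $A_2$ in this order. Then $z\notin N[a]$. If the run of $z$ has a pivot in $B$, we assume by symmetry that the earliest such pivot is in $B_2$. Let $b\in B_1$. We have to show that $b<z$, so we may assume $b\notin N[a]$.

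\begin{claim}\label{c:run}
As long as the runs of $b$ and $z$ have written the same letters, $C\subseteq A_1$, $Y\subseteq B_2$, and the next pivot, if any, is in $A_1\cup B_2$.
\end{claim}

\begin{proofclaim}
Suppose that $C\subseteq A_1$ and $Y\subseteq B_2$, as holds at the start, and let $y$ be the next pivot. It has a neighbor in $C$, so $y\notin A_2$. If $Y\ne\emptyset$, then $y$ has a non-neighbor in $B_2$, so $y\notin B_1$. If $Y=\emptyset$, then no earlier pivot is in $B$, so $y\notin B_1$ by our assumption. Hence $y\in A_1\cup B_2$, and in particular $y\neq b,z$. If both runs write~0, then $y$ is adjacent to $z\in A_2$, so $y\in B_2$. If both write~1, then $y$ is not adjacent to $b\in B_1$, so $y\in A_1$.
\end{proofclaim}

If the runs agreed until no candidate was left, we would have $w(b)=w(z)$. So there is a first pivot $y$ at which they write different letters. By~(\ref{c:run}), either $y\in A_1$ and $y$ is not adjacent to $z$, or $y\in B_2$ and $y$ is adjacent to $b$. In both cases the run of $b$ writes~0 and the run of $z$ writes~1. Thus $b<z$.
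\end{proof}

\subsection{Closed pairs in an ordered graph}

A closed pair $(C,Y)$ is \emph{ordered} if $Y<C$.

\begin{lemma}\label{l:closed}
Given a graph and a linear order on its vertices, one can compute in time $O(n^3)$ a list $\mathcal L$ of ordered closed pairs such that every ordered closed pair contains a member of $\mathcal L$. Every member $(C,Y)$ has $C$ connected and $Y$ anticonnected, and $\sum_{(C,Y)\in\mathcal L}(|C|+|Y|)\le n^2$.
\end{lemma}

\begin{proof}
Let the vertices be $1<\dots<n$. A \emph{cell} is a pair $(b,z)$ with $b<z$. We process the cells by non-increasing value of $z-b$. Processing $(b,z)$ defines a set $Y(b,z)$ with largest element $b$, a set $C(b,z)$ with smallest element $z$, and a value $g(b,z)$. This value is either a vertex strictly between $b$ and $z$, or the symbol $\bot$.

While $(b,z)$ is processed, the \emph{chain} of a vertex $v<b$ is the sequence given by $x_0=v$ and $x_{i+1}=g(x_i,z)$, ended at the first term that is $\bot$ or at least $b$. Symmetrically, the chain of a vertex $v>z$ is given by $x_0=v$ and $x_{i+1}=g(b,x_i)$, ended at the first term that is $\bot$ or at most $z$. The vertices of a chain are strictly monotone, and a chain involves only cells that have already been processed.

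To process $(b,z)$, start with $Y=\{b\}$ and $C=\{z\}$, and repeat the following round until told to stop.
\begin{enumerate}
\item If no vertex breaks $(C,Y)$, add $(C,Y)$ to $\mathcal L$, put $g(b,z)=\bot$ and stop. Otherwise choose a vertex $v$ that breaks $(C,Y)$.
\item If $b<v<z$, put $g(b,z)=v$ and stop.
\item If $v<b$, compute the chain of $v$. If its last term is not $b$, let $g(b,z)$ be this term and stop. Otherwise let $x$ be the last term of the chain that is not in $Y$, and \emph{absorb} $Y(x,z)$, that is, replace $Y$ by $Y\cup Y(x,z)$.
\item If $v>z$, compute the chain of $v$. If its last term is not $z$, let $g(b,z)$ be this term and stop. Otherwise let $x$ be the last term of the chain that is not in $C$, and absorb $C(b,x)$ into $C$.
\end{enumerate}
The sets $Y(b,z)$ and $C(b,z)$ are the final values of $Y$ and $C$. In steps 3 and~4, $x$ exists since $v\notin C\cup Y$, and the absorption adds at least the vertex $x$. So the processing ends.

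\begin{claim}\label{c:sound}
Let $(C^*,Y^*)$ be an ordered closed pair, $b\in Y^*$ and $z\in C^*$. Then $Y(b,z)\subseteq Y^*$ and $C(b,z)\subseteq C^*$. Moreover, either $g(b,z)\in C^*\cup Y^*$, or $g(b,z)=\bot$ and $(C^*,Y^*)$ contains a member of $\mathcal L$.
\end{claim}

\begin{proofclaim}
We use induction on the order of processing. Consider a round that starts with $Y\subseteq Y^*$ and $C\subseteq C^*$, as the first one does. If it stops in step~1, we are done. Otherwise $v$ has a neighbor in $C^*$ and a non-neighbor in $Y^*$, so $v\in C^*\cup Y^*$. This settles step~2.

For step~3, note that a vertex of $C^*\cup Y^*$ smaller than $b$ lies in $Y^*$. Apply the induction hypothesis to $(x_0,z),(x_1,z),\dots$ in turn. It shows that all terms of the chain before the last one are in $Y^*$. It also shows that either the last term is in $C^*\cup Y^*$, or it is $\bot$ and $(C^*,Y^*)$ contains a member of $\mathcal L$. So we are done if the round stops. If it absorbs $Y(x,z)$, then $x\in Y^*$, so $Y(x,z)\subseteq Y^*$ by induction, and the next round again starts with $Y\subseteq Y^*$. Step~4 is symmetric.
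\end{proofclaim}

Apply~(\ref{c:sound}) with $b=\max Y^*$ and $z=\min C^*$. No vertex of $C^*\cup Y^*$ lies strictly between $b$ and $z$, so $(C^*,Y^*)$ contains a member of $\mathcal L$.

Next, let $(C,Y)\in\mathcal L$ come from the cell $(b,z)$. Let $C^*$ be the component of $C$ containing $z$, and $Y^*$ the anticomponent of $Y$ containing $b$. The pair $(C^*,Y^*)$ is closed and ordered, so $C=C^*$ and $Y=Y^*$ by~(\ref{c:sound}).

The last two claims are stated for the sets $Y(b,z)$. The symmetric statements hold for the sets $C(b,z)$.

\begin{claim}\label{c:nest}
If $u\in Y(b,z)$, then $Y(u,z)\subseteq Y(b,z)$, and $b$ occurs in the sequence $u,\ g(u,z),\ g(g(u,z),z),\dots$
\end{claim}

\begin{proofclaim}
This is trivial if $u=b$. Otherwise $u$ lies in an absorbed set $Y(x,z)$. By induction $Y(u,z)\subseteq Y(x,z)$ and the sequence passes through $x$. By step~3 it goes on from $x$ to $b$.
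\end{proofclaim}

Fix $z$. If the cell $(b,z)$ adds a member to $\mathcal L$, then $g(b,z)=\bot$. So for every $u\in Y(b,z)$, $b$ is the last vertex of the sequence in~(\ref{c:nest}). Hence the sets $Y(b,z)$ of these cells are disjoint subsets of $\{1,\dots,z-1\}$. Summing over $z$ gives $\sum_{\mathcal L}|Y|\le\binom n2$, and symmetrically $\sum_{\mathcal L}|C|\le\binom n2$.

\begin{claim}\label{c:once}
For each cell $(x,z)$, the set $Y(x,z)$ is absorbed at most once in the whole algorithm.
\end{claim}

\begin{proofclaim}
Suppose that it is first absorbed while $(b,z)$ is processed. From then on $x\in Y$, so this cell does not absorb it again, and $x\in Y(b,z)$. Suppose that it is later absorbed by $(b',z)$, where $b'>b$, and consider the set $Y$ just before this happens. By~(\ref{c:nest}), $b$ comes after $x$ in the current chain, so $b\in Y$ by the choice of $x$. Since $b\neq b'$, $b$ lies in a set $Y(x',z)$ already absorbed into $Y$. By~(\ref{c:nest}), $x\in Y(b,z)\subseteq Y(x',z)\subseteq Y$, contrary to the choice of $x$.
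\end{proofclaim}

Each round ends the processing of a cell or performs an absorption. So by~(\ref{c:once}) there are at most $3\binom n2$ rounds. We store sets as Boolean vectors. With each set $Y$ we keep the vector of the vertices that have a non-neighbor in $Y$, and with each set $C$ the vector of those that have a neighbor in $C$. Then starting a cell, finding $v$, computing a chain and absorbing a set each take time $O(n)$. The total time is $O(n^3)$.
\end{proof}

We can now prove Theorem~\ref{t:list}. Choose a vertex $a$ and apply Lemma~\ref{l:order} to $G$ and to $\overline G$. If either call returns a loose skew partition, we are done. Otherwise let $<_1$ be the order obtained for $G$, and $<_2$ the \emph{reverse} of the order obtained for $\overline G$. Let $\mathcal L$ be the union of the lists that Lemma~\ref{l:closed} gives for $(G,<_1)$ and for $(G,<_2)$.

Consider a split of $G$. By symmetry $a\in A_1$ or $a\in B_1$. In the first case $B_j<_1A_2$ for some $j$. In the second case, since $(B_1,B_2,A_1,A_2)$ is a split of $\overline G$, we have $B_2<_2A_i$ for some $i$. Either way one of the closed pairs $(A_i,B_j)$ is ordered for $<_1$ or $<_2$, so it contains a member of $\mathcal L$. This proves Theorem~\ref{t:list}.

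\section{Algorithms}
\label{s:algo}

\subsection{Proof of Theorems~\ref{t:berge} and~\ref{t:skew}}

We may assume $n\ge5$. Suppose that $G$ is disconnected. If it has no edge, it has no skew partition. Otherwise take an edge in a largest component. Either that component has at least three vertices, or $G$ has at least three components. So the two ends of the edge form a skew cutset, which is balanced by Lemma~\ref{l:obs}. The same applies to $\overline G$, so we may assume that $G$ is connected and anticonnected.

Apply Theorem~\ref{t:list}. If it returns a loose skew partition we are done, by Lemma~\ref{l:loose} in the case of Theorem~\ref{t:berge}. So suppose that it returns a list $\mathcal L$.

Call $(C,Y)\in\mathcal L$ \emph{proper} if there are two distinct vertices outside $C\cup Y$, one anticomplete to $C$ and the other complete to $Y$. This can be tested in time $O(n(|C|+|Y|))$, so in time $O(n^3)$ for the whole list. A proper pair extends to a split $(A_1,C,Y,B_2)$. Indeed, put the two vertices in $A_1$ and $B_2$ respectively, and put each remaining vertex in $B_2$ if it is complete to $Y$ and in $A_1$ otherwise. Conversely, a member of $\mathcal L$ contained in a pair $(A_i,B_j)$ of some split is proper, because of $A_{3-i}$ and $B_{3-j}$. So $G$ has a skew partition if and only if $\mathcal L$ has a proper member. This proves Theorem~\ref{t:skew}.

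Now let $G$ be Berge. Run the procedure of Lemma~\ref{l:test} on every proper member. This takes time $O(n^3)$, since $\sum_{\mathcal L}(|C|+|Y|)^2\le 2n^3$.

Suppose that the procedure fails on some $(C,Y)$. Extend this one pair to a skew partition $(A,B)$ as above. Then $C$ is a component of $A$ and $Y$ is an anticomponent of $B$, so by Lemma~\ref{l:test}, $(A,B)$ is loose or balanced. Test in time $O(n^2)$ whether it is loose. If so apply Lemma~\ref{l:loose}, and if not output $(A,B)$.

Suppose that the procedure never fails. For every split, some pair $(A_i,B_j)$ contains a proper member of $\mathcal L$, and the obstruction found for this member is an obstruction for $(A,B)$. So $G$ has no balanced skew partition. This proves Theorem~\ref{t:berge}.

\subsection{What a faster algorithm would imply}

The \emph{containment problem} asks, given $S_1,\dots,S_n\subseteq\{1,\dots,n\}$, whether $S_i\subseteq S_j$ for some $i\ne j$. We know of no way to solve it in time $O(n^{3-\varepsilon})$ without algebraic methods such as fast matrix multiplication.

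\begin{lemma}\label{l:barrier}
The containment problem reduces in time $O(n^2)$ to detecting a skew partition, or a balanced skew partition, in a bipartite graph with $O(n)$ vertices.
\end{lemma}

\begin{proof}
All skew partitions of a bipartite graph are balanced~\cite[Lemma~7.1]{trotignon}. Add two new elements to every set and discard the unused elements. Let $\{1,\dots,d\}$ be the resulting ground set. Take vertices $x_1,\dots,x_n,y_1,\dots,y_d$, with $x_i$ adjacent to $y_k$ when $k\in S_i$. Add a cycle $c_1\dots c_{4d}$, and for each $k$ a vertex $y'_k$ adjacent to $y_k$ and $c_{4k}$. This graph is bipartite. If $S_i\subseteq S_j$, then $N(x_i)\cup\{x_j\}$ is a skew cutset.

Conversely, a skew cutset $B$ induces a complete bipartite graph. Suppose that it contains some $y'_k$ or $c_k$. These vertices lie in no 4-cycle, so $B$ is a star whose center is not an $x_i$. Then what remains of the cycle is connected, and $B$ meets at most one of the paths $y_k\tp y'_k\tp c_{4k}$. Every remaining $x_i$ reaches the cycle through another of these paths. On the path that is met, if $y_k\notin B$ then $B$ contains no $x_i$, and $y_k$ is adjacent to some $x_i$. If $y'_k\notin B$, then one of its two neighbors is not in $B$. So $B$ is not a cutset, a contradiction.

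Hence every $y_k\notin B$ reaches the cycle. Since $B$ is a cutset, some $x_i\notin B$ has $N(x_i)\subseteq B$. Then $S_i\subseteq S_j$ for any $x_j\in B$.
\end{proof}

\section{$\Theta_2^p$-completeness}
\label{s:hard}

\subsection{Membership}

The definition of BSP only places it in $\Sigma_2^p$. To do better, we write the parity conditions as equations of bounded degree. We then use the census technique of~\cite{hemachandra}, counting a dimension.

\begin{lemma}\label{l:member}
BSP belongs to $\Theta_2^p$.
\end{lemma}

\begin{proof}
Encode a partition $(A,B)$ of $V(G)$ over $\mathbb F_2$, by $x_v=1$ for $v\in B$ and $x_v=0$ for $v\in A$. For a path $P$ or an antipath $Q$ with ends $u,v$, put
\[
f_P=x_ux_v\sum_{pq\in E(P)}(1+x_p)(1+x_q),\qquad
f_Q=(1+x_u)(1+x_v)\sum_{pq\in E(\overline Q)}x_px_q .
\]
So $f_P=1$ exactly when $P$ has both ends in $B$ and an odd number of edges inside $A$. This holds if $P$ is an obstruction with ends in $B$. Conversely, if it holds, then cutting $P$ at its vertices in $B$ leaves a piece with an odd number of edges inside $A$, and this piece is an obstruction. Antipaths are symmetric. Hence $(A,B)$ is balanced if and only if all these polynomials vanish at $x$.

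The polynomials have degree at most~4, so their linear span has dimension $d\le(n+1)^4$. The question ``are there $k$ paths or antipaths with linearly independent polynomials?'' is in NP, so binary search finds $d$ with $O(\log n)$ queries. A last NP query asks whether there are $d$ paths or antipaths with linearly independent polynomials, together with a skew partition at which these $d$ polynomials vanish. Any such $d$ polynomials form a basis of the span, so this query decides BSP.
\end{proof}

\subsection{Extending a partial partition}

Let $H$ be a graph with a partition $(K,F,R)$ of its vertices. A \emph{solution} is a balanced partition $(A,B)$ of $V(H)$, not necessarily skew, with $K\subseteq B$ and $R\subseteq A$.

\begin{lemma}\label{l:embed}
Suppose that $|K|\ge3$ and that every vertex of $F\cup R$ has two non-adjacent neighbors in $K$. In polynomial time one can build a graph $G$ that has a balanced skew partition if and only if $H$ has a solution.
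\end{lemma}

\begin{proof}
For each $k\in K$ add a new vertex $k^*$ adjacent to $k$. Make the new vertices a clique and put them in $K$. They have no neighbor outside $K$, so by Lemma~\ref{l:obs} the existence of a solution is not affected. Now no vertex of $F\cup R$ is complete to $K$.

\begin{claim}\label{c:prime}
If $M\subsetneq K$ and $|M|\ge2$, then some vertex of $K\sm M$ has both a neighbor and a non-neighbor in $M$.
\end{claim}

\begin{proofclaim}
Suppose not. If $M$ contains two old vertices $k,l$, then it contains $k^*,l^*$, and conversely. So $M$ contains an old vertex $k$ and a new vertex. Hence it contains $l^*$ for every old $l\ne k$, then every such $l$, and then $k^*$. So $M=K$, a contradiction.
\end{proofclaim}

To obtain $G$, join every two non-adjacent vertices of $K$ by a new path of length~4, called a \emph{handle}. Then add a vertex $x$ whose neighborhood is $K\cup F$.

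Given a solution, add $x$ to $B$ and the interiors of the handles to $A$. These interiors are components of $A$, and $\{x\}$ is an anticomponent of $B$, so we get a skew partition of $G$. By Lemma~\ref{l:obs}, an obstruction would lie in $H$ or in a single handle. Neither contains one.

Conversely, let $(A,B)$ be a balanced skew partition of $G$. Note that $B$ is connected.

\begin{claim}\label{c:nonadj}
$B\cap K$ contains two non-adjacent vertices.
\end{claim}

\begin{proofclaim}
Suppose not, so that every handle has an end in $A$. Deleting a subpath of the interior of a handle leaves $G$ connected, so $B$ is not such a subpath. Hence $B$ meets each handle either not at all, or in a subpath that contains exactly one of its ends. It follows that $K\cap A$ and all handle vertices in $A$ lie in one component of $A$. Every other vertex of $G$ has two non-adjacent neighbors in $K$, and so has a neighbor in $K\cap A$. Thus $A$ is connected, a contradiction.
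\end{proofclaim}

By~(\ref{c:nonadj}), $B\cap K$ has an anticomponent $M$ with $|M|\ge2$. Let $B_1$ be the anticomponent of $B$ that contains $M$.

Suppose $M\neq K$. By~(\ref{c:prime}), and since $M$ is anticonnected, there are $e\in K\sm M$ and non-adjacent $c,c'\in M$ such that $e$ is adjacent to $c$ and not to $c'$. Then $e\in A$, for otherwise $e\in M$. Let $P$ be the handle from $e$ to $c'$. Suppose that an interior vertex $h$ of $P$ is in $B$. It is not adjacent to $c$, so $h\in B_1$. Then a vertex of $B\sm B_1$ is adjacent to all of $h,c,c'$, but $G$ has no such vertex. So $c\tp e\tp P\tp c'$ is an obstruction of length~5, a contradiction.

Hence $K\subseteq B_1$. The only vertex complete to $K$ is $x$, so $B\sm B_1=\{x\}$ and $B_1\subseteq K\cup F$. The restriction of $(A,B)$ to $H$ is a solution.
\end{proof}

\subsection{The reduction}

As in~\cite{trotignon}, the coNP part of the hardness comes from the following theorem.

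\begin{theorem}[Bienstock \cite{bienstock}]\label{t:bien}
It is NP-complete to decide whether two given non-adjacent vertices of a graph are joined by an induced path of odd length.
\end{theorem}

An instance of \emph{guarded 3-SAT} consists of a 3-CNF formula $\Phi$, with three distinct variables in each clause, and a \emph{guard} for each variable $t$. The guard is a graph $H_t$ with two non-adjacent vertices $u_t,s_t$. The variable $t$ is \emph{allowed} if $H_t$ has no odd path from $u_t$ to $s_t$. The question is whether $\Phi$ has a satisfying assignment in which every true variable is allowed.

\begin{lemma}\label{l:guard}
Guarded 3-SAT is $\Theta_2^p$-hard.
\end{lemma}

\begin{proof}
Consider a polynomial-time machine that makes $O(\log n)$ SAT queries, and an input. Simulate the machine on each of the polynomially many sequences of answers. For each sequence $i$ that leads to acceptance, let $\varphi_i$ be the conjunction, on disjoint sets of variables, of the queries answered yes. Let $\psi_i$ be the disjunction of those answered no. The input is accepted if and only if, for some $i$, $\varphi_i$ is satisfiable and $\psi_i$ is not.

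Take new variables $t_i$. By Theorem~\ref{t:bien}, we can give $t_i$ a guard that makes it allowed exactly when $\psi_i$ is unsatisfiable. Convert $\bigvee_i(t_i\wedge\varphi_i)$ to a 3-CNF formula $\Phi$ in the usual way, with auxiliary variables, so that an assignment satisfies it if and only if it extends to a satisfying assignment of $\Phi$. Guard each variable other than the $t_i$ by two isolated vertices. This is the required instance.
\end{proof}

From an instance of guarded 3-SAT we build a graph $H$, with no edges other than those listed here.
\begin{itemize}
\item For each variable $t$, take a path $t\tp p_t\tp q_t\tp\bar t$ and two non-adjacent vertices $e_t,e'_t$ complete to it. The vertices $t$ and $\bar t$ are the \emph{literals}.
\item For each variable $t$, take a copy of $H_t$ and two non-adjacent vertices $k_t,k'_t$ complete to it. Join $\bar t$ to $u_t$ and to $s_t$.
\item For each clause $\ell_1\vee\ell_2\vee\ell_3$, take a new antipath $W$ with vertices $w_0,\dots,w_9$, so that $w_iw_j$ is an edge when $|i-j|\ge2$. Join $\ell_1$ to $w_1,w_2$, join $\ell_2$ to $w_3,w_4,w_5,w_6$, and join $\ell_3$ to $w_7,w_8$.
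\end{itemize}
Let $K$ consist of all vertices $e_t,e'_t,k_t,k'_t,s_t$, and of $w_2,w_3,w_6,w_7$ for each clause. Let $F$ consist of the literals, the vertices $u_t$, and $w_1,w_4,w_5,w_8$ for each clause. Let $R$ be the rest. Every vertex of $F\cup R$ is complete to one of the non-adjacent pairs $\{e_t,e'_t\}$, $\{k_t,k'_t\}$, $\{w_2,w_3\}$, $\{w_6,w_7\}$. So Lemma~\ref{l:embed} applies.

\begin{lemma}\label{l:red}
$H$ has a solution if and only if the instance of guarded 3-SAT is positive.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a solution, and declare a variable $t$ true when $t\in B$. The path $t\tp p_t\tp q_t\tp\bar t$ shows that $t$ and $\bar t$ are not both in $B$. So every literal in $B$ is true. If $t$ is true, then $\bar t\in A$, and the path $e_t\tp\bar t\tp u_t\tp k_t$ forces $u_t\in B$. An odd path of $H_t$ from $u_t$ to $s_t$ would then be an obstruction, so $t$ is allowed.

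Suppose that the three literals of some clause are in $A$. Writing $e$ for the vertex $e_t$ adjacent to the literal concerned, the paths
\[
e\tp\ell_1\tp w_1\tp w_7,\quad e\tp\ell_2\tp w_4\tp w_7,\quad
e\tp\ell_2\tp w_5\tp w_2,\quad e\tp\ell_3\tp w_8\tp w_2
\]
force $w_1,w_4,w_5,w_8\in B$. Then $W$ is an obstruction, a contradiction. So $\Phi$ is satisfied.

Conversely, take a satisfying assignment whose true variables are allowed. Let $A$ be the union of the following sets, and let $B=V(H)\sm A$.
\begin{itemize}
\item For each variable $t$, the set $P_t$ consisting of $p_t$, $q_t$ and the false one of $t,\bar t$.
\item For each variable $t$, the set $J_t$, equal to $V(H_t)\sm\{u_t,s_t\}$ if $t$ is true and to $V(H_t)\sm\{s_t\}$ if $t$ is false.
\item For each clause, a set $D$ chosen as follows. Pick a true literal $\ell_j$, and let $D$ be $\{w_0,w_1,w_9\}$, $\{w_0,w_4,w_5,w_9\}$ or $\{w_0,w_8,w_9\}$ according as $j=1$, $2$ or $3$.
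\end{itemize}
We have $R\subseteq A$ and $K\subseteq B$, and the listed sets are pairwise anticomplete. Suppose that $O$ is an obstruction for $(A,B)$. Then $O\cap A$ lies in one of the listed sets.

\begin{claim}
$O\cap A$ does not lie in a set $P_t$.
\end{claim}

\begin{proofclaim}
Otherwise $O\cap A$ is an edge of the three-vertex path $P_t$, so it contains the middle vertex. Some vertex of $O\cap B$ is adjacent to this middle vertex and not to the other end of the edge. But the only neighbors of the middle vertex in $B$ are $e_t$ and $e'_t$, and they are complete to $P_t$.
\end{proofclaim}

\begin{claim}
$O\cap A$ does not lie in a set $J_t$.
\end{claim}

\begin{proofclaim}
Suppose that it does. Put $y=u_t$ if $t$ is true and $y=\bar t$ otherwise. By Lemma~\ref{l:obs}, $O\cap B$ is an anticonnected subset of $\{s_t,y,k_t,k'_t\}$. It contains $s_t$ and $y$, because $k_t,k'_t$ are complete to $J_t$. If $t$ is false, then $s_t$ is adjacent to $y$, $k_t$ and $k'_t$, a contradiction. If $t$ is true, then $\{s_t,u_t\}$ is complete to $\{k_t,k'_t\}$, so $O\cap B=\{s_t,u_t\}$. Then $O$ is an odd path of $H_t$ from $u_t$ to $s_t$, although $t$ is allowed.
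\end{proofclaim}

So $O\cap A$ lies in the set $D$ of some clause, and then $O\subseteq W\cup\{\ell_j\}$. The set $D$ contains no path on four vertices, so $O$ is an antipath with ends in $D$ and interior outside $D$. If it avoids $\ell_j$, then it is a segment of $W$ of length 4 or~8, which is impossible. So $\ell_j$ cuts $O$ into two antipaths from $\ell_j$ to $D$ with interior in $W\sm D$. Such an antipath has length~1, or else all its vertices after the second are adjacent to $\ell_j$ and it is one of
\[
(\ell_1,w_3,w_2,w_1),\quad(\ell_2,w_2,w_3,w_4),\quad
(\ell_2,w_7,w_6,w_5),\quad(\ell_3,w_6,w_7,w_8).
\]
Both antipaths are odd, so $O$ is even, a contradiction. Hence $(A,B)$ is a solution.
\end{proof}

By Lemmas~\ref{l:embed}, \ref{l:guard} and~\ref{l:red}, BSP is $\Theta_2^p$-hard. Together with Lemma~\ref{l:member}, this proves Theorem~\ref{t:theta}.

\section{Conclusion}
\label{s:conclu}

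Theorem~\ref{t:theta} determines the complexity of BSP in general graphs. For Berge graphs, we have not proved that cubic time is optimal. Lemma~\ref{l:barrier} only shows that a better exponent would carry over to the containment problem. It also says nothing about sparse graphs, for which we expect the bound known for star cutsets and clique cutsets.

\begin{conjecture}
The problems of Theorems~\ref{t:berge} and~\ref{t:skew} can be solved in time $O(nm)$ for connected graphs.
\end{conjecture}

\end{document}
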